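\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\hK}{\widehat K}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Generalized dKP: finite-component reductions of the Manakov-Santini hierarchy and their general solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the reductions of the Manakov-Santini hierarchy in which the Lax and
Orlov functions depend on finitely many fields, and we solve the generic Cauchy
problem for each of them by a hodograph formula. The waterbag ansatz of Bogdanov,
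Chang and Chen is shown to be incompatible with the flows. We correct it and give
the general solution of the corrected reduction. The classification and the
solution also hold for the multidimensional hierarchy, which includes the equations
of self-dual conformal structures.
\end{abstract}

\section{Introduction}

The subject of this paper is the Manakov-Santini system \cite{MS06,MS07}
\begin{equation}\label{MS}
\begin{aligned}
\tfrac13u_{xt}&=\tfrac14u_{yy}+(uu_x)_x+\tfrac12v_xu_{xy}-\tfrac12u_{xx}v_y,\\
\tfrac13v_{xt}&=\tfrac14v_{yy}+uv_{xx}+\tfrac12v_xv_{xy}-\tfrac12v_{xx}v_y
\end{aligned}
\end{equation}
and its hierarchy, which describes the evolution of a Lax function $\mL$ and an
Orlov function $\mM$. Following \cite{BDM06}, Bogdanov, Chang and Chen \cite{BCC}
proposed a waterbag reduction, whose fields are logarithmic branch points of $\mL$
and $\mM$. The resulting equations are nonlinear in the derivatives. They brought
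these equations to a non-homogeneous diagonal form and left the structure of the
solutions open.

We consider all reductions in which the coefficients of $\mL$ and $\mM$ are
functions of $N$ fields and of the higher times. We allow any number $D$ of Orlov
functions \cite{B09}. The case $D=1$ is the Manakov-Santini hierarchy, and $D=2$
governs self-dual conformal structures \cite{DFK,B25}. There are three results.
\begin{enumerate}
\item The ansatz of \cite{BCC} has no solutions when $\mL$ contains a logarithm
(Proposition \ref{fail}). No other choice of fields repairs it: a reduction of the
whole hierarchy needs additional explicit time dependence unless $\mL=p$
(Corollary \ref{rigid}).
\item Every reduction is given by a pair of L\"owner equations, and all its flows
are given by one matrix formula (Theorem \ref{class}). The correct waterbag
reduction is a special case.
\item For every reduction, the Cauchy problem with generic data is solved by a
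finite system of equations containing no derivatives of the unknowns (Theorem
\ref{cauchy}). The general solution depends on $N$ functions of $D$ variables. In
the waterbag case the formula is elementary.
\end{enumerate}

The closest earlier work concerns hydrodynamic reductions, where the
$x$-derivatives of the coefficients of $\mM$, rather than the coefficients
themselves, are functions of the fields. Examples were given in \cite{CC,B10,B21}.
Pavlov, Chang and Chen \cite{PCC} described the diagonal ones by an extension of
the Gibbons-Tsarev system \cite{GT}. The same extension appears below, and
section 5 explains the relation. Tsarev's method \cite{Ts} reduces such systems to
linear partial differential equations with variable coefficients; no such equations
remain in our formula. Logarithmic reductions for $D=2$ were considered in
\cite{BK,B25}. Two ideas that we use come from elsewhere. Our Orlov function has
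the shape of the $S$-function of a dKP reduction \cite{MMM}. The principle that
tangency and incidence conditions select integrable families of rational curves is
due to Bernstein and Gindikin, see \cite{DGM}.

The plan is as follows. Section 2 fixes a convenient form of the hierarchy.
Section 3 contains the classification and section 4 the general solution. In
section 5 we obtain the diagonal form, treat the waterbag reduction and give
examples. Section 6 contains some final remarks. All considerations are local and
holomorphic.

\section{Generalized dKP hierarchy}

Fix $D\ge1$ and $n_0\ge2$. The times are columns $t_1,\dots,t_{n_0}\in\mathbb C^D$.
We write $x=t_1$, $y=t_2$, $\tau=(t_2,\dots,t_{n_0})$ and $\bt=(x,\tau)$. For $D=1$
we also write $t=t_3$. Derivatives with respect to the components of a time are
arranged in a row, so that $f_x$ is a row if $f$ is a scalar and a matrix if $f$ is
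a column. A scalar added to a square matrix stands for a multiple of the identity.
For $D=1$ all $D\times D$ matrices below are scalars.

The Lax function and the column of Orlov functions are the formal series
\begin{equation}\label{LM}
\mL=p+\sum_{k\ge1}u_kp^{-k},\qquad
\mM=\sum_{n=1}^{n_0}nt_n\mL^{n-1}+\sum_{k\ge1}v_k\mL^{-k},
\end{equation}
and $u=u_1$, $v=v_1$. Let $p=q(\la)=\la-u\la^{-1}+\cdots$ be the inverse of
$\la=\mL(p)$, and put $M(\la)=\mM(q(\la))$. Derivatives of $q$ and $M$ are taken at
fixed $\la$. The Lax-Sato equations are
\begin{equation}\label{LS}
\psi_{t_n}=\psi_xA_n-\psi_pB_n,\qquad \psi=\mL,\ \mM,
\end{equation}
\begin{equation}\label{AB}
A_n=\bigl(n\la^{n-1}M_x^{-1}\bigr)_+,\qquad
B_n=-\bigl(n\la^{n-1}q_xM_x^{-1}\bigr)_+ .
\end{equation}
Here $(\cdot)_+$ and $(\cdot)_-$ denote the polynomial part and the negative part
of the expansion in $p$. In particular
\[
A_2=2(p-v_x),\qquad B_2=2u_x .
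\]
Up to a rescaling and renumbering of the times, this is the hierarchy of
\cite{B09}. For $D=1$ it is the hierarchy of \cite{BCC}, whose Jacobian is
$J_0=\mL_pM_x$, and the flows $n=2,3$ imply (\ref{MS}).

\begin{proposition}\label{form}
Equation (\ref{LS}) holds if and only if
\begin{equation}\label{HJ}
M_{t_n}=M_xA(q),\qquad q_{t_n}=q_xA(q)+B(q)
\end{equation}
for some polynomials $A$, $B$. In that case $A=A_n$ and $B=B_n$.
\end{proposition}
\textit{Proof.}
By the chain rule, (\ref{LS}) is (\ref{HJ}) with $A=A_n$, $B=B_n$. Suppose that
(\ref{HJ}) holds for some polynomials. We have $M_x=1+O(\la^{-1})$ and
$M_{t_n}=n\la^{n-1}+O(\la^{-1})$, so $A=n\la^{n-1}M_x^{-1}+O(\la^{-1})$. Since
$q_x$ and $q_{t_n}$ are $O(\la^{-1})$, we also have $B=-(q_xA)_+$. This gives
(\ref{AB}). $\square$

\medskip
We shall need the polynomials $\Om_n(p)=n(\mL^{n-1})_+$ and the coefficients
$\omega_n$ defined by $\Om_n(q)=n\la^{n-1}+\omega_n\la^{-1}+\cdots$. The first ones
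are
\[
\Om_1=1,\quad \Om_2=2p,\quad \Om_3=3(p^2+2u);\qquad
\omega_1=0,\quad \omega_2=-2u,\quad \omega_3=-6u_2 .
\]

\section{Finite-component reductions}

The ansatz of \cite{BCC} is
\begin{equation}\label{old}
\mL=p+\sum_i\ep_i\log(p-U_i),\qquad
\mM=\sum_n nt_n\mL^{n-1}+\sum_j\delta_j\log(p-V_j),
\end{equation}
where $\ep_i$, $\delta_j$ are constants with $\sum\ep_i=\sum\delta_j=0$.

\begin{proposition}\label{fail}
If $\mL\ne p$, no functions $U_i$, $V_j$ make (\ref{old}) a solution of the
$y$-flow of (\ref{LS}).
\end{proposition}
\textit{Proof.}
Let $h=\sum\delta_j\log(p-V_j)$. If $\mL$ satisfies the $y$-flow, the equation for
$\mM$ becomes
\[
2\mL=A_2-h_y+h_xA_2-h_pB_2 .
\]
The right-hand side is rational in $p$. Hence
$\mL_p=1+\sum\ep_i/(p-U_i)$ has no residues, and $\mL=p$. $\square$

\medskip
To see what should replace (\ref{old}), we determine all reductions of this kind.

\medskip\noindent\textbf{Definition.}
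An \emph{$N$-component reduction} is a family of series (\ref{LM}) whose
coefficients $u_k$, $v_k$ are functions of $r=(r^1,\dots,r^N)$ and $\tau$, with two
properties.
\begin{itemize}
\item[(a)] For each $\tau$ the map $r\mapsto(u_k,v_k)_{k\ge1}$ is an immersion.
\item[(b)] The flows are tangent to the family. That is, for each $(r,\tau)$, each
$n$ and each $N\times D$ matrix $X$, there is a matrix $Y_n$ such that (\ref{LS})
holds when the derivatives are computed by the chain rule with $r_x=X$,
$r_{t_n}=Y_n$.
\end{itemize}
By (a), $Y_n$ is unique and holomorphic in $(r,\tau,X)$. Two reductions are
\emph{equivalent} if they differ by a change of fields $r\mapsto\tilde r(r,\tau)$.

\medskip
From now on $\rd$ is the differential with respect to $r$ only, and $\rd f$ is
regarded as a row of length $N$.

\medskip\noindent\textbf{Definition.}
\emph{L\"owner data} consist of an $N\times N$ matrix $K(r)$, a function $u(r)$ and
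a column $w(r)$ of $D$ functions, with two properties.
\begin{itemize}
\item[(i)] The following Pfaffian system for a scalar $q$ and a column $m$ is
completely integrable:
\begin{equation}\label{Low}
\rd q=-\rd u\,(q-K)^{-1},\qquad \rd m=\rd w\,(q-K)^{-1}.
\end{equation}
\item[(ii)] No eigenvector of $K$ is annihilated by both $\rd u$ and $\rd w$.
\end{itemize}
In terms of $\alpha=-\rd u\,(p-K)^{-1}$ and $\beta=\rd w\,(p-K)^{-1}$, condition (i)
is the pair of rational identities in $p$
\begin{equation}\label{Frob}
\rd\alpha+\alpha\wedge\alpha_p=0,\qquad \rd\beta+\alpha\wedge\beta_p=0 .
\end{equation}
System (\ref{Low}) is regular at $1/q=0$. By the Frobenius theorem it therefore has
solutions of the form
\begin{equation}\label{series}
q=\la-u\la^{-1}+O(\la^{-2}),\qquad m=w\la^{-1}+O(\la^{-2}).
\end{equation}

\begin{lemma}\label{dOm}
Let the series $q=\la-u\la^{-1}+\cdots$ satisfy the first equation (\ref{Low}), and
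let $\Om_n$ be its polynomials. Then every solution $\tilde q$ of that equation,
formal or not, satisfies
\[
\rd[\Om_n(\tilde q)]=\rd\omega_n\,(\tilde q-K)^{-1}.
\]
\end{lemma}
\textit{Proof.}
The left-hand side is the value at $p=\tilde q$ of the rational expression
\[
(\rd\Om_n)(p)-\Om_n'(p)\,\rd u\,(p-K)^{-1}=Q(p)-\rd u\,\Om_n'(K)(p-K)^{-1},
\]
where $Q$ is a polynomial. For $\tilde q=q$ this value is
$\rd\omega_n\la^{-1}+O(\la^{-2})$. Hence $Q=0$ and
$\rd\omega_n=-\rd u\,\Om_n'(K)$. $\square$

\begin{theorem}\label{class}
Let $(K,u,w)$ be L\"owner data and let $q(\la;r)$, $m(\la;r)$ be a formal solution
of (\ref{Low}) of the form (\ref{series}). Then
\begin{equation}\label{normal}
q=q(\la;r),\qquad M=\sum_nt_n\Om_n(q)+m(\la;r)
\end{equation}
is an $N$-component reduction. It has $v=w+\sum_nt_n\omega_n$, and its flows are
\begin{equation}\label{flows}
r_{t_n}=\Om_n(\hK)\,r_x,\qquad \hK=K-r_x\,\rd v .
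\end{equation}
Conversely, every $N$-component reduction is locally equivalent to one of the form
(\ref{normal}).
\end{theorem}
\textit{Proof.}
\emph{Step 1: (\ref{normal}) is a reduction.} By Lemma \ref{dOm},
\begin{equation}\label{dM}
\rd M=\rd v\,(q-K)^{-1}.
\end{equation}
Suppose that a vector $\xi$ is annihilated by $\rd q$ and $\rd M$. Then it is
annihilated by $\rd m$, so $\rd u\,K^j\xi=0$ and $\rd w\,K^j\xi=0$ for all $j\ge0$.
Such vectors form a $K$-invariant subspace, which is zero by (ii). This proves (a).

For (b), put $R=(p-K)^{-1}$, $\hK=K-X\rd v$, $Y=\Om_n(\hK)X$ and
\begin{equation}\label{J}
J(p)=1+\rd v\,RX .
\end{equation}
The matrix $P(p)=(p-\hK)^{-1}\bigl(\Om_n(p)-\Om_n(\hK)\bigr)X$ is a polynomial in
$p$. So are $A=\Om_n-\rd v\,P$ and $B=\rd u\,P$. Since $R(p-\hK)=1+RX\rd v$, we have
\begin{equation}\label{RY}
RY=\Om_nRX-(1+RX\rd v)P=RXA-P .
\end{equation}
Multiplying on the left by $\rd v$ and by $-\rd u$ gives
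\begin{equation}\label{ident}
\Om_n+\rd v\,RY=JA,\qquad -\rd u\,RY=(-\rd u\,RX)A+B .
\end{equation}
At $p=q$ these are equations (\ref{HJ}) with $r_x=X$, $r_{t_n}=Y$. Proposition
\ref{form} now gives (b) and (\ref{flows}).

\emph{Step 2: the time dependence of an arbitrary reduction.} Take $X=0$ in (b).
Then $M_x=1$ and $q_x=0$, so $A_n=\Om_n$ and $B_n=0$. Let $e_\gamma$ be the standard
basis of $\mathbb C^D$. For $n\ge2$ the vector fields
$Z_n^\gamma=\pa/\pa t_n^\gamma+(Y_ne_\gamma)\cdot\pa_r$ satisfy
\begin{equation}\label{Z}
Z_n^\gamma q=0,\qquad Z_n^\gamma M=\Om_n(q)e_\gamma .
\end{equation}
They annihilate every $\Om_k(q)$, because $\Om_k$ is determined by $q$. Their
commutators thus have only $r$-components and annihilate $q$ and $M$, so they vanish
by (a). As new fields take the common first integrals that coincide with $r$ at a
fixed $\tau=\tau^0$. Then $Z_n^\gamma=\pa/\pa t_n^\gamma$. By (\ref{Z}), the series
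$q$ and $m=M-\sum t_n\Om_n(q)=O(\la^{-1})$ depend on $\la$ and $r$ only. This is the
form (\ref{normal}). We define $w$ by (\ref{series}).

\emph{Step 3: the L\"owner equations.} At $\tau=\tau^0$ write (\ref{HJ}) for $n=2$
and arbitrary $X$:
\begin{align*}
2q+\rd M\,Y_2&=2(1+\rd M\,X)(q-\rd v\,X),\\
\rd q\,Y_2&=2\,\rd q\,X(q-\rd v\,X)+2\,\rd u\,X .
\end{align*}
With $X'=\frac12Y_2+X\rd v\,X$ these equations become
\[
\rd M\,X'=(q\,\rd M-\rd v)X,\qquad \rd q\,X'=(q\,\rd q+\rd u)X .
\]
They are linear and act column by column, and by (a) they determine $X'$ uniquely.
Hence $X'=KX$ for a matrix $K(r)$. We obtain the first equation (\ref{Low}), and
(\ref{dM}) at $\tau^0$. Subtracting $\sum t_n\rd[\Om_n(q)]$ and using Lemma
\ref{dOm} gives the second equation (\ref{Low}).

The left-hand sides of (\ref{Frob}) are rational in $p$ and vanish when the series
$q(\la)$ is substituted, so they vanish identically. Finally, an eigenvector
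annihilated by $\rd u$ and $\rd w$ would be annihilated by $\rd q$ and $\rd M$,
contrary to (a). $\square$

\medskip
In (\ref{old}) the coefficients $u_k$, $v_k$ do not depend explicitly on the times.
This property alone is very restrictive.

\begin{corollary}\label{rigid}
If the coefficients $u_k$, $v_k$ of an $N$-component reduction do not depend on
$\tau$, then $\mL$ is a rational function of $p$. If it has $g$ finite poles,
counted with multiplicity, then $(n_0-1)g\le N$. In particular $\mL=p$ when
$n_0>N+1$.
\end{corollary}
\textit{Proof.}
Let $\xi=Y_ne_1$ at $X=0$, $\tau=\tau^0$. By (\ref{Z}) and (\ref{dM}),
\[
-n(\mL^{n-1})_-\,e_1=\bigl(\Om_n(q)-n\la^{n-1}\bigr)e_1=\rd M\,\xi
=\rd v\,(p-K)^{-1}\xi .
\]
So $\mL^{n-1}$ is rational with at most $N$ finite poles. Take $n=2$ and $n=n_0$.
$\square$

\medskip
When $K$ has simple spectrum, L\"owner data are described by known equations.

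\begin{proposition}\label{GTprop}
If the eigenvalues $\kappa_i$ of $K$ are distinct, L\"owner data admit coordinates
in which $K$ is diagonal. In such coordinates condition (i) reads, for $i\neq j$,
\begin{equation}\label{GT}
\pa_j\kappa_i=\frac{\pa_ju}{\kappa_j-\kappa_i},\quad
\pa_i\pa_ju=\frac{2\,\pa_iu\,\pa_ju}{(\kappa_i-\kappa_j)^2},\quad
\pa_i\pa_jw=\frac{\pa_iu\,\pa_jw+\pa_ju\,\pa_iw}{(\kappa_i-\kappa_j)^2}.
\end{equation}
\end{proposition}
\textit{Proof.}
Let $\theta^i$ be the left eigenforms of $K$. Let $f$ be $u$ or a component of $w$,
and write $\rd f=\sum f_i\theta^i$. By (ii), for each $i$ some choice of $f$ has
$f_i\ne0$. The residue of (\ref{Frob}) at $p=\kappa_i$ shows that
$\rd(f_i\theta^i)$ is divisible by $\theta^i$. Hence
$\theta^i\wedge\rd\theta^i=0$, and we may take $\theta^i=\rd r^i$.

Condition (i) now says that
\[
\frac{\pa_i\pa_jf}{p-\kappa_i}-\frac{f_i}{(p-\kappa_i)^2}
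\Bigl(\frac{\pa_ju}{\kappa_j-p}-\pa_j\kappa_i\Bigr)
\]
is symmetric in $i,j$ for each $f$. This expression vanishes at $p=\infty$, so it
suffices to compare poles. The double poles give the first equation (\ref{GT}), and
the simple poles give the other two. $\square$

\medskip
The first two equations (\ref{GT}) are the Gibbons-Tsarev system \cite{GT}. The
third is the linear equation of \cite{PCC}, where the unknown is $v_x$. Thus every
reduction of the dKP hierarchy, together with any $D$ solutions of that linear
equation, gives a reduction (\ref{normal}).

\section{General solution of reduced hierarchy}

We call a triple $(r,X,\tau)$ \emph{regular} if $\hK=K-X\rd v$ has $N$ distinct
eigenvalues $W_1,\dots,W_N$, none of which is an eigenvalue of $K$. From (\ref{J}),
\begin{equation}\label{det}
\det J(p)=\det(1+RX\rd v)=\frac{\det(p-\hK)}{\det(p-K)},
\end{equation}
so the $W_k$ are then simple zeros of $\det J$. The following statement is proved
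in appendix A.

\begin{proposition}\label{generic}
For any L\"owner data on a connected domain, the regular triples form the complement
of a proper analytic subset.
\end{proposition}

We shall use one observation twice. Let $W$ lie outside the spectrum of $K$, let
$\pi\ne0$ be a row with $\pi J(W)=0$, and put $\ell=\pi\,\rd v\,(W-K)^{-1}$. Then
\begin{equation}\label{left}
\ell X=-\pi,\qquad \ell\hK=W\ell .
\end{equation}
The first equality restates $\pi J(W)=0$. The second follows from
$\ell(W-\hK)=\pi\,\rd v+\ell X\rd v=0$. In particular, $N$ such rows with distinct
values of $W$ form a basis.

Let $r^0(x)$ be initial data at $\tau=\tau^0$ that are regular at $x=x_0$, and let
$W_k(x)$ be the corresponding eigenvalues. For each $k$ choose a one-parameter family
$q_k(s;r)$, $m_k(s;r)$ of solutions of (\ref{Low}), such that $\pa_sq_k\ne0$ and
$q_k(\,\cdot\,;r^0(x_0))$ takes the value $W_k(x_0)$. For instance, one may
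prescribe $q_k=s$, $m_k=0$ at $r=r^0(x_0)$. Put
\[
M_k(s;r,\bt)=\sum_nt_n\Om_n(q_k)+m_k .
\]
By Lemma \ref{dOm},
\begin{equation}\label{dMk}
\rd M_k=\rd v\,(q_k-K)^{-1}.
\end{equation}
The initial data determine functions $\sigma_k$, $\mu_k$, $\nu_k$ and a nonzero
holomorphic row $\pi_k$ by
\begin{equation}\label{data}
\begin{aligned}
q_k(\sigma_k(x);r^0(x))&=W_k(x), &
\mu_k(x)&=M_k(\sigma_k(x);r^0(x),x,\tau^0),\\
\pi_k(x)J(W_k(x))&=0, &
\nu_k(x)&=\pa_sM_k(\sigma_k(x);r^0(x),x,\tau^0).
\end{aligned}
\end{equation}
For $D=1$ one can take $\pi_k=1$.

\begin{theorem}\label{cauchy}
Near $\bt=(x_0,\tau^0)$ the equations
\begin{equation}\label{hodo}
\begin{aligned}
&M_k(\sigma_k(z_k);r,\bt)=\mu_k(z_k),\\
&\pi_k(z_k)\bigl[\pa_sM_k(\sigma_k(z_k);r,\bt)-\nu_k(z_k)\bigr]=0,
\end{aligned}
\qquad k=1,\dots,N,
\end{equation}
have a unique solution $r(\bt)\in\mathbb C^N$, $z_k(\bt)\in\mathbb C^D$ close to
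$r^0(x_0)$, $x_0$. The function $r(\bt)$ satisfies all the flows (\ref{flows}) and
equals $r^0(x)$ at $\tau=\tau^0$. It is the only holomorphic function with these
properties.
\end{theorem}
\textit{Proof.}
Let $J_k(s,x)$ be the matrix $J(q_k(s;r^0(x)))$ formed from the initial data. By
(\ref{dMk}), it is the total $x$-derivative of $M_k(s;r^0(x),x,\tau^0)$.
Differentiating (\ref{data}) we get, at $s=\sigma_k(x)$,
\begin{equation}\label{diff}
\mu_{k,x}=\nu_k\sigma_{k,x}+J_k,\qquad
\nu_{k,x}=\pa_s^2M_k\,\sigma_{k,x}+\pa_sJ_k .
\end{equation}
In particular
\begin{equation}\label{Leg}
\pi_k(\mu_{k,x}-\nu_k\sigma_{k,x})=0 .
\end{equation}

\emph{Solvability.} System (\ref{hodo}) has $N(D+1)$ equations and as many unknowns.
At $\tau=\tau^0$ it is satisfied by $r=r^0(x)$, $z_k=x$. Let
$(\delta r,\delta z_k)$ lie in the kernel of its linearization at $x=x_0$. By
(\ref{dMk}) and (\ref{diff}), the first equation gives
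\[
\rd v\,(W_k-K)^{-1}\delta r=J_k\,\delta z_k .
\]
Multiplying by $\pi_k$ we get $\ell_k\,\delta r=0$, where the rows $\ell_k$ are as
in (\ref{left}) and form a basis. So $\delta r=0$ and $J_k\,\delta z_k=0$. By
(\ref{diff}), the second equation then gives $\pi_k\,\pa_sJ_k\,\delta z_k=0$.

Now $\det J_k$ has a simple zero at $s=\sigma_k$. Hence the kernel of $J_k$ is
spanned by one vector $e$, and the adjugate of $J_k$ is $c\,e\pi_k$ with $c\ne0$.
Moreover $0\ne\pa_s\det J_k=c\,\pi_k\,\pa_sJ_k\,e$. It follows that $\delta z_k=0$.
The implicit function theorem gives the unique solution of (\ref{hodo}), and this
solution has $r=r^0(x)$ at $\tau^0$.

\emph{The flows.} Along the solution put
\[
W_k=q_k(\sigma_k(z_k);r),\qquad \pi_k=\pi_k(z_k),\qquad
\ell_k=\pi_k\,\rd v\,(W_k-K)^{-1}.
\]
Differentiate the first equation (\ref{hodo}) with respect to $t_n$ and multiply by
$\pi_k$. The coefficient of $z_{k,t_n}$ is
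$\pi_k(\pa_sM_k\,\sigma_{k,x}-\mu_{k,x})$. It vanishes by the second equation
(\ref{hodo}) and (\ref{Leg}). What remains is
\begin{equation}\label{key}
\Om_n(W_k)\pi_k+\ell_kr_{t_n}=0,\qquad n\ge1 .
\end{equation}
For $n=1$ this says that $\pi_kJ(W_k)=0$ with $X=r_x$. The $W_k$ are distinct, so by
(\ref{left}) the $\ell_k$ form a basis of left eigenvectors of $\hK$. For general
$n$ we then have
\[
\ell_kr_{t_n}=-\Om_n(W_k)\pi_k=\Om_n(W_k)\,\ell_kr_x=\ell_k\,\Om_n(\hK)\,r_x ,
\]
which proves (\ref{flows}).

\emph{Uniqueness.} Equations (\ref{flows}) and the initial data determine all Taylor
coefficients of $r$. $\square$

\medskip
The solution can also be written with arbitrary functions. Geometrically, the curve
$s\mapsto(s,M_k)$ is required to touch a fixed hypersurface $F_k=0$.

\begin{corollary}\label{tangent}
Let $F_k(s,M)$, $k=1,\dots,N$, be arbitrary functions, and let $r(\bt)$, $s_k(\bt)$
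satisfy
\begin{equation}\label{tang}
F_k\bigl(s,M_k(s;r,\bt)\bigr)=0,\qquad
\frac{d}{ds}F_k\bigl(s,M_k(s;r,\bt)\bigr)=0\qquad\text{at } s=s_k .
\end{equation}
If the rows $\pa F_k/\pa M$ are nonzero and the values $q_k(s_k;r)$ are distinct,
then $r$ satisfies (\ref{flows}). Every solution in Theorem \ref{cauchy} for which
the maps $x\mapsto(\sigma_k,\mu_k)$ are immersions has this form.
\end{corollary}
\textit{Proof.}
Differentiating the first equation (\ref{tang}) and using the second gives
(\ref{key}) with $\pi_k=\pa F_k/\pa M$. The flows follow as before. Conversely, let
$F_k=0$ be the image of the immersion. By (\ref{Leg}) its conormal is
$(-\pi_k\nu_k,\pi_k)$, so (\ref{hodo}) turns into (\ref{tang}). $\square$

\medskip
For $D=1$ the immersion condition is $\sigma_{k,x}\ne0$, and we can take
$F_k=M-f_k(s)$. Theorem \ref{cauchy} also covers the case of constant $\sigma_k$,
in which the curve passes through a fixed point.

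\section{Diagonal form and waterbag-type reduction}

We first show that the non-homogeneous diagonal form found in \cite{BCC} has an
analogue for all reductions with $D=1$ and simple spectrum, and that it can be made
homogeneous.

\begin{proposition}\label{diag}
Let $D=1$ and let $K=\mathrm{diag}(\kappa_i)$ have distinct eigenvalues. For a regular
solution of (\ref{flows}), define $s_k$ by $q_k(s_k;r)=W_k$. Then
\begin{equation}\label{homog}
r^i_{t_n}=A_n(\kappa_i)\,r^i_x,\qquad s_{k,t_n}=A_n(W_k)\,s_{k,x},
\end{equation}
\begin{equation}\label{nonhom}
W_{k,t_n}=A_n(W_k)\,W_{k,x}+B_n(W_k),
\end{equation}
where
\[
A_n=\Bigl(n\mL^{n-1}\frac{\prod_i(p-\kappa_i)}{\prod_k(p-W_k)}\Bigr)_+
\]
depends on $r$ and $s_1,\dots,s_N$ only. In addition,
\begin{equation}\label{constr}
(\pa_iv)\,r^i_x=\frac{\prod_k(\kappa_i-W_k)}{\prod_{j\ne i}(\kappa_i-\kappa_j)} .
\end{equation}
\end{proposition}
\textit{Proof.}
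The formula for $A_n$ follows from (\ref{AB}) and (\ref{det}). The residues of
(\ref{det}) give (\ref{constr}), and those of (\ref{RY}) give the equations for
$r^i$.

Evaluate $q_k$ and $M_k$ on the solution, at fixed $s$. By (\ref{ident}) they
satisfy (\ref{HJ}). Differentiating the equation for $M_k$ with respect to $x$ gives
\[
\bigl(\pa_{t_n}-A_n(q_k)\pa_x\bigr)M_{k,x}=\bigl(A_n(q_k)\bigr)_xM_{k,x}.
\]
Since $s_k$ is a simple zero of $M_{k,x}=J(q_k)$, this implies the equation for
$s_k$. Combining it with the equation for $q_k$ gives (\ref{nonhom}). $\square$

\medskip
System (\ref{homog}) is an autonomous $2N$-component system of hydrodynamic type of
the kind studied in \cite{PCC}. The reduction selects those of its solutions that
obey the time-dependent differential constraints (\ref{constr}).

We now correct (\ref{old}). Let $U_1,\dots,U_{N_1}$ be distinct and
$V_1,\dots,V_{N_2}$ be distinct. Let $\ep_i\in\mathbb C$ and
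$\delta_j\in\mathbb C^D$ be nonzero constants with $\sum\ep_i=\sum\delta_j=0$, and
put $N=N_1+N_2$.

\begin{proposition}\label{wb}
The functions
\begin{equation}\label{new}
\mL=p+\sum_i\ep_i\log(p-U_i),\qquad
\mM=\sum_nnt_n(\mL^{n-1})_++\sum_j\delta_j\log(p-V_j)
\end{equation}
define an $N$-component reduction, with
\[
u=-\sum\ep_iU_i,\qquad v=-\sum\delta_jV_j-2t_2u-6t_3u_2+\sum_{n\ge4}t_n\omega_n .
\]
Each field $\rho\in\{U_i,V_j\}$ satisfies
$\rho_{t_n}=\rho_xA_n(\rho)+B_n(\rho)$.
\end{proposition}
\textit{Proof.}
Put $h=\sum\delta_j\log(p-V_j)$ and $w=-\sum\delta_jV_j$. Define $K$ by
\[
\rd\rho\,K=\rho\,\rd\rho+\rd u\qquad\text{for each field }\rho .
\]
With differentials taken at fixed $p$, direct substitution gives
\[
\rd\mL\,K=p\,\rd\mL-\mL_p\,\rd u,\qquad
\rd h\,K=p\,\rd h-h_p\,\rd u-\rd w .
\]
Let $m(\la)=h(q(\la))$. Then $\rd q=-\rd\mL/\mL_p$ and $\rd m=\rd h+h_p\rd q$, so
these two identities are (\ref{Low}). As in Step 3 above, this implies (i).

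An eigenvector annihilated by $\rd u$ and $\rd w$ is annihilated by $\rd\mL$ and
$\rd h$. The residues of these forms are $-\ep_i\rd U_i$ and $-\delta_j\rd V_j$, so
there is no such eigenvector and (ii) holds. Theorem \ref{class} therefore applies.
The equations for $\rho$ are the residues of (\ref{LS}). $\square$

\medskip
For $D=1$, the definition of $K$ gives
$\det(p-K)=\mL_p\prod(p-U_i)\prod(p-V_j)$. By (\ref{det}),
\[
J_0=\frac{\prod_k(p-W_k)}{\prod_i(p-U_i)\prod_j(p-V_j)} .
\]
So the product formula and the diagonal form of \cite{BCC} do hold for (\ref{new}).
The difference is that the relation between the $W_k$ and the derivatives
$U_{i,x}$, $V_{j,x}$ now contains the times.

The L\"owner equations are already integrated in this case. If $W_k\neq U_i$ for
all $i$, we take for $q_k$ a local inverse of $s=\mL(p)$, and $m_k=h(q_k)$.
Corollary \ref{tangent} then gives the general solution for $D=1$ in the form
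\begin{equation}\label{wbsol}
\mM(W_k)=f_k\bigl(\mL(W_k)\bigr),\qquad
\mM_p(W_k)=f_k'\bigl(\mL(W_k)\bigr)\,\mL_p(W_k),
\end{equation}
for $k=1,\dots,N$. These are $2N$ equations for $U_i$, $V_j$, $W_k$, and they contain
$N$ arbitrary functions $f_k$.

\medskip\noindent\textbf{Example 1.}
Let $D=N=1$, $K=0$, $u=r$ and $w=0$. Then $\mL^2=p^2+2u$ and
$\mM=x+2yp+3t\mL^2$. With $s=\mL^2$, equations (\ref{tang}) read
\[
x+2yW+3ts=f(s),\qquad \frac yW+3t=f'(s).
\]
For any $f$ they give a solution $u=\frac12(s-W^2)$, $v=-2yu$ of (\ref{MS}). For
$f=0$ we find
\[
u=-\frac{x}{6t}+\frac{y^2}{18t^2},\qquad v=\frac{xy}{3t}-\frac{y^3}{9t^2}.
\]
On substitution, both sides of the first equation (\ref{MS}) equal $1/(18t^2)$, and
both sides of the second equal $-y/(9t^2)$.

\medskip\noindent\textbf{Example 2.}
The corrected form of the $(2,2)$ reduction of \cite{BCC} is
\begin{align*}
\mL&=p+\log\frac{p-U_1}{p-U_2},\\
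\mM&=x+2yp+3t\bigl(p^2+2(U_2-U_1)\bigr)+\log\frac{p-V_1}{p-V_2}.
\end{align*}
The eight equations (\ref{wbsol}) contain four arbitrary functions. They give
solutions of (\ref{MS}) by
\[
u=U_2-U_1,\qquad v=V_2-V_1-2y(U_2-U_1)-3t(U_2^2-U_1^2).
\]

\section{Concluding Remarks}

We have described all reductions in which the Lax and Orlov functions depend
pointwise on finitely many fields, and solved them for regular initial data. For the
corrected waterbag reduction, this answers the question about the structure of
solutions raised in \cite{BCC}. The existence part of Theorem \ref{cauchy} uses only
the Frobenius theorem and the implicit function theorem. It therefore also applies
to real smooth data when the $W_k$ are real. We have not treated non-regular initial
data, or reductions in which $\mL$ and $\mM$ depend on derivatives of the fields.

\renewcommand{\theequation}{A.\arabic{equation}}
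\setcounter{equation}{0}
\section*{Appendix}
\appendix
\section{Regularity of generic data}

Here we prove Proposition \ref{generic}. Regularity means that a discriminant and a
resultant do not vanish, so it is enough to find one regular triple. We use the
pole-shifting theorem together with the Hautus test \cite[\S\S3.3, 5.1]{Son}:

\emph{If no eigenvector of a complex square matrix $K$ lies in the kernel of a matrix
$C$, then $X$ can be chosen so that $K-XC$ has any prescribed spectrum.}

Put $t_n=0$ for $n\ge3$, so that $\rd v=\rd w-2y\,\rd u$. It remains to find $r$ and
$y$ such that $\rd v$ is injective on each eigenspace of $K$.

Choose $r$ so that nearby the eigenvalues of $K$ have constant multiplicities, and
the poles of $\alpha$ and of the first component $\beta^1$ of $\beta$ have constant
orders. Let $\kappa$ be an eigenvalue, with eigenspace $E$ and spectral projector
$\Pi$. Put $\mathcal N=(K-\kappa)\Pi$ and $z=p-\kappa$. We claim that $\rd u$ and
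$\rd w^1$ are linearly dependent on $E$.

For $j\ge1$, the coefficients of $z^{-j}$ in $\alpha$ and $\beta^1$ are
\[
\alpha_j=-\rd u\,\Pi\mathcal N^{j-1},\qquad
\beta_j=\rd w^1\,\Pi\mathcal N^{j-1}.
\]
Let $a$ and $b$ be the orders of the two poles. The claim is clear if $a=0$ or
$b=0$, so assume $a,b\ge1$. With $\rd$ taken at fixed $z$, equations (\ref{Frob})
give
\begin{equation}\label{Fz}
\rd\alpha+(\alpha-\rd\kappa)\wedge\alpha_z=0,\qquad
\rd\beta^1+(\alpha-\rd\kappa)\wedge\beta^1_z=0 .
\end{equation}

If $a\ge2$, the coefficient of $z^{-2a}$ in the first equation is
$\alpha_a\wedge\alpha_{a-1}$. It cannot vanish, because
$\alpha_{a-1}\mathcal N=\alpha_a\ne0$ while $\alpha_a\mathcal N=0$. So $a=1$. (This
is the absence of Jordan blocks in dKP reductions, cf.\ \cite{ALPG}.)

The coefficient of $z^{-b-2}$ in the second equation (\ref{Fz}) now gives
$\alpha_1\wedge\beta_b=0$. If $b=1$, this is the claim. If $b\ge2$, then $\beta_b$
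vanishes on $E$. Hence so does $\alpha_1$, and therefore $\rd u$. The claim is
proved.

If $\rd u=0$ on $E$, then $\rd v=\rd w$ on $E$, and this map is injective by (ii).
Otherwise $\rd w^1=c\,\rd u$ on $E$ for some number $c$, and we take $2y^1\ne c$.
Then for $\xi\in E$ the equality $\rd v\,\xi=0$ implies $\rd u\,\xi=0$, hence
$\rd w\,\xi=0$, hence $\xi=0$ by (ii). Only finitely many values of $y^1$ are
excluded, which completes the proof. $\square$

\end{document}
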